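\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Wsplit}{W_{\mathrm{split}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp welfare bounds for inclusion fee mechanisms\\ with multiple concurrent proposers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Sharp welfare bounds for MCP fee mechanisms}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
Milionis and Babel study a Bayesian game in which users choose bids and routes to $n$ concurrent block proposers, each of capacity $c$. Their main theorem describes the large-market limits of symmetric equilibria with atomless bids, when such equilibria exist. We prove sharp welfare bounds in finite markets with arbitrary independent values.
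Under pay-per-inclusion, every equilibrium obtains a fraction $1-e^{-c}c^c/c!$ of the optimal welfare, and this is the exact price of anarchy for every $c$. In congested i.i.d.\ markets, the total loss of symmetric equilibria converges to an explicit constant.
Under pay-once, suppose that proposers act symmetrically and do not expect dominated routing. Every equilibrium is then within a factor $1-O(1/c)$ of the best allocation available to uncoordinated proposers, and the price of anarchy tends to $1-(1-1/n)^n$.
Both limit characterizations follow without atomless bids or symmetric users. For pay-once, we also show that the conjectured extension to bid atoms is false when beliefs are unrestricted.
\end{abstract}

\section{Introduction}

In a blockchain with multiple concurrent proposers (MCP), several proposers fill parts of one block at the same time. A transaction may be included more than once, and the transaction fee mechanism decides who pays for the copies. Under \emph{pay-per-inclusion} (PPI), the user pays the bid for every copy. Under \emph{pay-once}, the user pays one bid, which the including proposers share.

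Milionis and Babel~\cite{MB} analyze these mechanisms when both users and proposers are strategic. Their main result~\cite[Theorem~3.1]{MB} says that PPI becomes efficient as a congested market grows, while pay-once converges to an explicit inefficient outcome. It assumes i.i.d.\ values, symmetric strategies and atomless bids. It gives no rate of convergence and is conditional on existence. The authors conjecture that their characterizations extend beyond this class of equilibria~\cite[Section~2]{MB}.

\subsection{Our contributions}

We strengthen that theorem in three ways.
\begin{enumerate}
\item We bound welfare in every finite market, congested or not. The bound is exact for PPI, and exact up to a factor $1-O(1/c)$ for pay-once.
\item In the setting of~\cite{MB}, we find the limit of the \emph{total} welfare loss of PPI, summed over all users.
\item We settle the conjecture for the two mechanisms. It holds for all PPI equilibria. For pay-once it fails as it stands, but holds once dominated routing is excluded from play and from beliefs. We call such equilibria \emph{regular} and prove that they exist for every i.i.d.\ value law.
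\end{enumerate}

\paragraph{Our techniques.}
We never solve for an equilibrium. We use a deviation to bound each user's utility, and charge the cost of that deviation to proposer revenue. For PPI, the user submits to one proposer, with a bid that wins as often as that user's value would win in a Poisson market. Newton's inequalities show that revenue covers these bids. For pay-once, the user buys an inclusion probability at a price whose relative variance is $O(1/c)$. Neither argument uses first-order conditions for bids, so atoms cause no difficulty.

\subsection{Our results}

There are $m$ users and $n$ proposers of capacity $c$. We write $W$ for equilibrium welfare and $\OPT$ for optimal welfare.

\paragraph{Pay-per-inclusion.}
Every equilibrium satisfies
\[
 W\ge\gamma_c\,\OPT,\qquad
 \gamma_c=1-\frac{e^{-c}c^c}{c!}\ge1-\frac1{\sqrt{2\pi c}},
\]
and for no $c$ can $\gamma_c$ be increased (Theorem~\ref{thm:ppi}). With $1000$ slots per proposer, the guarantee is $98.7\%$. Symmetric equilibria do at least as well as assigning each user to one random proposer and allocating efficiently there.

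Suppose values are i.i.d., $nc/m\to\beta$, and the density at the efficient cutoff $t^*$ is $f(t^*)>0$. Symmetric equilibria with uniform tie-breaking then satisfy
\[
 \OPT-W\longrightarrow\frac{(n-1)\beta}{2f(t^*)}
\]
(Theorem~\ref{thm:loss}), whereas~\cite[Theorem~3.1]{MB} gives $o(m)$. For uniform values on $[0,1]$, $n=2$ and $\beta=0.8$, the entire market loses $0.4$ in the limit.

\paragraph{Pay-once.}
Proposers who randomize independently and identically cannot avoid duplicates. In a regular equilibrium, this accounts for all of the loss except a fraction $O(1/c)$, and that order is optimal (Theorem~\ref{thm:once}). The price of anarchy therefore tends to $1-(1-1/n)^n>1-1/e$ as $c$ grows. With unrestricted beliefs, all users can pool on one bid, and the price of anarchy tends to $1/n^2$ (Proposition~\ref{prop:pool}).

\paragraph{What remains open.}
We prove existence for PPI on every bid grid, and our bounds cover grids. Existence for PPI with real bids remains open in general. The example attaining $\gamma_c$ has many proposers and a base fee charged per copy. We do not determine the exact constant for fixed $n$, for zero base fee, or for rules strictly between PPI and pay-once.

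\subsection{Related work}

The model and the limiting formulas in Theorem~\ref{thm:limits} are due to~\cite{MB}. Their Appendix~A.1 already allows bid atoms in the PPI limit, for symmetric users and uniform ties. For pay-once, their class of equilibria and ours are not nested: they exclude atoms, and we restrict beliefs. Proposition~\ref{prop:pool} shows that the two restrictions cannot both be dropped. The threshold form of proposer behavior appears in~\cite{MB} and in Saraf et al.~\cite{SKWE}, where bids are exogenous. Levy, Weinberg and Zhou~\cite{LWZ} treat simultaneous first-price auctions with a continuum of users. Garimidi, Heimbach and Roughgarden~\cite{GHR} obtain a $1-1/e$ guarantee for a different rule, which shares fees among all proposers.

Charging deviations to revenue is the method of Syrgkanis and Tardos~\cite{ST} and of Hartline, Hoy and Taggart~\cite{HHT}. It gives $\gamma_1=1-1/e$ for simultaneous first-price auctions, which is tight for submodular bidders~\cite{CKST}. For a single item, the exact constant is $1-1/e^2$~\cite{JL}. Efficiency of large auctions is studied in~\cite{Sw,FILRS}. Recently, Hartline, Shah and vonAllmen~\cite{HSV} proved limiting bounds for one first-price auction with large supply, assuming bounded values and a density lower bound. The case $n=1$ of Theorem~\ref{thm:ppi} gives an explicit bound at every supply without those assumptions; see also Remark~\ref{rem:approx}. The constant $\gamma_c$ is familiar as a correlation gap~\cite{Yan}. The idea behind Lemma~\ref{lem:poisson}, that Poisson demand is the worst case for trading availability against sales, comes from the work of Chawla, Devanur and Lykouris~\cite{CDL} on posted prices.

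\section{Model}
\label{sec:model}

\paragraph{Preliminaries.}
Let $n\ge2$ and $1\le c<m$. The values $v_i$ are independent, with arbitrary laws. Given a base fee $g\ge0$, user $i$ has \emph{net value} $w_i=(v_i-g)_+$ and abstains if $w_i=0$. An action is a bid $b$ and a route count $k\in\{0,\dots,n\}$. The bid goes to a uniformly random set of $k$ proposers. Each proposer sees only its own list of senders and bids, and includes at most $c$ of them.

Bids are nonnegative multiples of a mesh $\delta$. We write $\delta=0$ when all nonnegative real bids are allowed, as in~\cite{MB} and in the introduction.

\paragraph{Payments and proposer revenue.}
A user included $K\ge1$ times receives $v-bA(K)-gG(K)$, and otherwise receives zero. Here $1\le A(r),G(r)\le r$. Each including proposer receives $bA(K)/K$, and the base charge is burnt. Such a rule is called \emph{balanced}. Put
\[
 a=\min_{1\le r\le n}A(r)/r .
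\]
PPI has $A(r)=r$, any $G$, and $a=1$. Pay-once has $A=G=1$ and $a=1/n$.

\paragraph{Equilibria.}
All players randomize independently. In an \emph{equilibrium}, almost every type of each user best responds. At every list, each proposer maximizes expected revenue under a belief that is feasible for the routing model and obeys Bayes' rule on path. An equilibrium is \emph{symmetric} if values are i.i.d.\ and users share one strategy. A PPI equilibrium has \emph{uniform ties} if each proposer takes its $c$ highest bids and breaks ties by independent uniform labels.

Under pay-once, an extra route cannot hurt a user who bids $b\le w$, and abstaining is at least as good as bidding $b>w$. This motivates the next definition.

\begin{definition}
A pay-once equilibrium is \emph{regular} if all proposers use the same policy, every submitting user chooses $k=n$, and proposers believe at every list that all submitting users chose $k=n$.
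\end{definition}

\paragraph{Outcomes.}
Let $U_i(w)\ge0$ be the optimal interim utility of user $i$, and let $R$ be the total expected revenue of the proposers. Welfare is
\[
 W=\sum_i\E[w_i\one_{\{K_i\ge1\}}]\ge\sum_i\E U_i(w_i)+R ,
\]
and $\OPT$ is the expected sum of the $nc$ largest net values. Statements about welfare assume finite means. With $\Lambda(x)=\frac1n\sum_i\Pr(w_i>x)$, Jensen's inequality gives
\[
 \OPT\le\OPT^*:=n\int_0^\infty\min\{c,\Lambda(x)\}\,dx .
\]

\section{Finite markets}

\subsection{PPI and other balanced rules}

Put $M(z)=\E\min\{c,\Poi(z)\}$, so that $M(c)=c\gamma_c$. For i.i.d.\ values, let $\Wsplit$ be the welfare obtained when each user goes to one random proposer and each proposer includes its $c$ highest net values.

\begin{theorem}[Exact price of anarchy]
\label{thm:ppi}
Fix a balanced rule.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Every equilibrium satisfies
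\[
 W+m\delta\ \ge\ a^2n\int_0^\infty M(\Lambda(x))\,dx\ \ge\ a^2\gamma_c\,\OPT^* .
\]
\item Every symmetric equilibrium satisfies $W+m\delta\ge a^2\Wsplit$.
\item For PPI with $\delta=0$ and all $n,c$, there are markets with symmetric equilibria whose ratios $W/\OPT$ tend to $\gamma_c/\gamma_{nc}$.
\end{enumerate}
Hence, for each $c$, the infimum of $W/\OPT$ over all PPI markets with real bids and all their equilibria is exactly $\gamma_c$.
\end{theorem}

The proof is in Appendix~\ref{app:ppi}. Parts (i) and (ii) also hold for $n=1$.

\subsection{Pay-once}

Suppose each proposer includes a user independently with probability $p$. The user is then served with probability $S(p)$, and an including proposer expects a share $H(p)$ of the bid, where
\[
 S(p)=1-(1-p)^n,\qquad H(p)=\frac{S(p)}{np}=\frac1n\sum_{j=0}^{n-1}(1-p)^j .
\]
The benchmark for such proposers is
\[
 \OPT_\ind=\sup\Big\{\sum_i\E[w_iS(p_i(w_i))]:\ 0\le p_i(\cdot)\le1,\ \sum_i\E p_i(w_i)\le c\Big\}.
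\]

\begin{theorem}[Constrained efficiency]
\label{thm:once}
There is an absolute constant $C$ such that every regular pay-once equilibrium satisfies
\[
 (1-C/c)\,\OPT_\ind-m\delta\le W\le\OPT_\ind .
\]
For each fixed $n$, the order $1/c$ is optimal. Moreover, $\OPT_\ind\ge S(1/n)\,\OPT$, with equality when $m=nc$ and all net values equal one.
\end{theorem}

\begin{proposition}[Existence]
\label{prop:exist}
If $\delta>0$, then PPI has an equilibrium with uniform ties and pay-once has a regular equilibrium. Both can be chosen symmetric when values are i.i.d. For i.i.d.\ values, pay-once also has a symmetric regular equilibrium when $\delta=0$. No moment assumption is needed.
\end{proposition}

The proofs are in Appendices~\ref{app:once} and~\ref{app:exist}.

\section{Congested blockspace}

Net values are now i.i.d.\ with a fixed tail function $\bar F(x)=\Pr(w>x)$. We fix $n$ and the fee rule, and let $m\to\infty$ with $c/m\to\rho\in(0,1)$ and $\delta\to0$. Put $\beta=n\rho$.

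\subsection{PPI and pay-once}

Let $p_t(w)=[1-(t/w)^{1/(n-1)}]_+$, with $p_t(0)=0$.

\begin{theorem}[Endpoint limits]
\label{thm:limits}
Draw a user uniformly at random, with net value $w$, interim utility $U$, bid $b$ and $K$ inclusions. The following limits hold in probability.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Suppose $\bar F(t)=\beta$ has a unique solution $t^*$, which is positive and is not an atom. Along every sequence of PPI equilibria,
\[
 U\to(w-t^*)_+,\qquad K\to\one_{\{w>t^*\}},\qquad b\to t^*\ \text{ on }\{w>t^*\}.
\]
\item Suppose $\rho<\bar F(0)$. Let $t^*$ be the unique solution of $\E p_t(w)=\rho$, and put $p^*=p_{t^*}(w)$. Along every sequence of regular pay-once equilibria, $K$ given the bid list is $\Bin(n,p)$, where
\[
 p\to p^*,\qquad U\to wS(p^*)-nt^*p^*,\qquad b\to t^*/H(p^*)\ \text{ on }\{w>t^*\}.
\]
If the equilibria are symmetric, then also $b\to w$ on $\{w\le t^*\}$, where abstention counts as $b=0$.
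\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:limits}. The restriction on beliefs in (ii) cannot be removed.

\begin{proposition}[Pooling]
\label{prop:pool}
Consider pay-once with $\delta=0$ and independent net values that are at most $n$. Let $I$ be a set of more than $c$ users whose net values are always at least one. There is an equilibrium with a common proposer policy in which the users in $I$ send the bid $1$ to all proposers and the other users abstain.
\end{proposition}

The proof is in Appendix~\ref{app:exist}. Take any atomless i.i.d.\ law on $[1,n]$, and let $I$ contain everyone. The equilibrium meets every requirement of~\cite{MB} except atomless bids. Yet $K\sim\Bin(n,c/m)$ at every value, while $p_{t^*}(w)$ is not constant. This refutes the conjectured extension for pay-once.

Next take $c+1$ users of net value $1$ in $I$, and $nc$ users of net value $n$ outside it. Then $W/\OPT\le(1+1/c)/n^2$. So the factor $a^2$ in Theorem~\ref{thm:ppi} is asymptotically tight for pay-once.

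\subsection{The total loss of PPI}

\begin{theorem}[Exact additive loss]
\label{thm:loss}
Suppose $\E w<\infty$, $m\delta\to0$, and $\bar F(t^*)=\beta$ for some $t^*>0$ near which there is a positive continuous density $f$. Along every sequence of PPI equilibria,
\[
 \limsup\,(\OPT-W)\le\frac{(n-1+\beta)\beta}{2f(t^*)},
\]
and the expected total number of empty slots and duplicate copies is bounded. For symmetric equilibria with uniform ties,
\[
 \OPT-W\longrightarrow\frac{(n-1)\beta}{2f(t^*)} .
\]
\end{theorem}

The proof is in Appendix~\ref{app:loss}. The last constant is also the limiting loss of $\Wsplit$. In the limit, the freedom to use several routes therefore leaves total welfare unchanged.

\begin{thebibliography}{99}

\bibitem{BLM} S.~Boucheron, G.~Lugosi, P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CDL} S.~Chawla, N.~Devanur, T.~Lykouris. Static pricing for multi-unit prophet inequalities. arXiv:2007.07990.

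\bibitem{CKST} G.~Christodoulou, A.~Kov\'acs, A.~Sgouritsa, B.~Tang. Tight bounds for the price of anarchy of simultaneous first price auctions. arXiv:1312.2371.

\bibitem{FILRS} M.~Feldman, N.~Immorlica, B.~Lucier, T.~Roughgarden, V.~Syrgkanis. The price of anarchy in large games. STOC 2016.

\bibitem{GHR} P.~Garimidi, L.~Heimbach, T.~Roughgarden. Transaction fee mechanism design for leaderless blockchain protocols. 2025.

\bibitem{HHT} J.~Hartline, D.~Hoy, S.~Taggart. Price of anarchy for auction revenue. EC 2014.

\bibitem{HSV} J.~Hartline, A.~Shah, M.~vonAllmen. Robust analysis of first-price auctions with large supply. arXiv:2611.10294.

\bibitem{JL} Y.~Jin, P.~Lu. First price auction is $1-1/e^2$ efficient. \emph{J.~ACM}, 2023.

\bibitem{LWZ} A.~Levy, S.~M.~Weinberg, C.~Zhou. Analyzing the economic impact of decentralization on users. arXiv:2512.11739.

\bibitem{MW} P.~Milgrom, R.~Weber. Distributional strategies for games with incomplete information. \emph{Math.\ Oper.\ Res.}, 1985.

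\bibitem{MB} J.~Milionis, K.~Babel. Bayesian analysis of inclusion transaction fee mechanisms with multiple concurrent proposers. arXiv:2610.26570.

\bibitem{SKWE} A.~Saraf, I.~Kaklamanis, S.~Wadhwa, F.~Elsheimy. Price of censorship: censorship resistance and throughput under rational concurrent proposers. arXiv:2607.16995.

\bibitem{Sw} J.~Swinkels. Efficiency of large private value auctions. \emph{Econometrica}, 2001.

\bibitem{ST} V.~Syrgkanis, \'E.~Tardos. Composable and efficient mechanisms. STOC 2013.

\bibitem{Yan} Q.~Yan. Mechanism design via correlation gap. SODA 2011.

\end{thebibliography}

\appendix

\section{The Poisson bound}
\label{app:ppi}

Put $q(z)=\Pr(\Poi(z)\le c-1)$. This function decreases strictly from one to zero, and $M'=q$. Set $q(\infty)=0$ and $M(\infty)=c$. For $0\le z\le m$, the binomial analogues are
\[
 q_m(z)=\Pr(\Bin(m-1,z/m)\le c-1),\qquad M_m(z)=\E\min\{c,\Bin(m,z/m)\}.
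\]
They satisfy $M_m'=q_m$. Set $q_m(z)=0$ for $z>m$.

\begin{lemma}[Poisson comparison]
\label{lem:poisson}
Let $N$ be a finite sum of independent Bernoulli variables. If $\Pr(N\le c-1)=q(\lambda)$, then $\E\min\{c,N\}\ge M(\lambda)$.
\end{lemma}

\begin{proof}
The cases $\lambda=0$ and $\lambda=\infty$ are immediate. Otherwise let $Y\sim\Poi(\lambda)$. The generating polynomial of $N$ has real roots. By Newton's inequalities, $k!\Pr(N=k)$ is log-concave, and its support is an interval. The same holds for $\Pr(N=k)/\Pr(Y=k)$. Hence $J=\{k:\Pr(N=k)>\Pr(Y=k)\}$ is an interval.

Put $d(k)=\Pr(N\le k)-\Pr(Y\le k)$, so that $d(c-1)=0$. Suppose $d(k)>0$ for some $k<c-1$. Then $\min J\le k$. If $c-1\in J$, then $d(c-1)\ge d(k)>0$. Otherwise $\max J<c-1$, and
\[
 d(c-1)=\sum_{l\ge c}[\Pr(Y=l)-\Pr(N=l)]>0
\]
because $N$ is bounded. Both cases are impossible. Thus $\Pr(N>k)\ge\Pr(Y>k)$ for $0\le k<c$, and summing over $k$ proves the claim. \qed
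\end{proof}

\begin{proof}[of Theorem~\ref{thm:ppi}(i) and (ii)]
Let $N(x)$ count the bids strictly above $x$ at a given proposer. It is a sum of independent Bernoulli variables. Uniform routing gives it the same law at every proposer. Define
\[
 q(\lambda(x))=\Pr(N(x)\le c-1),\qquad \pi(z)=\inf\{x\ge0:\lambda(x)\le z\}\quad(z>0).
\]
The function $\lambda$ is nonincreasing and right-continuous, and it tends to zero. So $\pi(z)$ is finite, and $\pi(z)>x$ exactly when $\lambda(x)>z$.

\emph{Revenue.} Including a bid $b$ earns between $ab$ and $b$. A proposer can always take its $c$ highest bids, whose sum is $\int_0^\infty\min\{c,N(x)\}\,dx$. Lemma~\ref{lem:poisson} and Fubini's theorem give
\begin{equation}
\label{eq:rev}
 R\ge an\int_0^\infty M(\lambda(x))\,dx=an\int_0^\infty q(z)\pi(z)\,dz .
\end{equation}
These integrals are finite, since $R\le W<\infty$.

\emph{Utility.} Suppose a user sends a bid $b>\pi(z)/a$ on one route. Under any belief, this bid earns the recipient a positive amount, and strictly more than any bid of at most $\pi(z)$. It is therefore included whenever at most $c-1$ rivals there bid above $\pi(z)$. That event has probability at least $q(\lambda(\pi(z)))\ge q(z)$. Hence
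\begin{equation}
\label{eq:util}
 U_i(w)+\delta\ge\bar u(w):=\sup_{z>0}q(z)\,(w-\pi(z)/a)_+ .
\end{equation}

\emph{Summation.} Let $\omega(z)=\inf\{x\ge0:\Lambda(x)\le z\}$. Then $\omega(z)>x$ exactly when $z<\Lambda(x)$, so
\[
 \sum_i\E\bar u(w_i)=n\int_0^\infty\bar u(\omega(z))\,dz
 \ge n\int_0^\infty q(z)\,(\omega(z)-\pi(z)/a)\,dz .
\]
Together with \eqref{eq:rev} and \eqref{eq:util}, this yields
\[
 \sum_i\E U_i(w_i)+m\delta+R/a^2\ \ge\ n\int_0^\infty q(z)\omega(z)\,dz=n\int_0^\infty M(\Lambda(x))\,dx .
\]
Multiplying by $a^2\le1$ gives the first inequality in (i). The function $M$ is concave and increasing, with $M(0)=0$. So $M(z)\ge\gamma_c\min\{c,z\}$, which gives the second.

In a symmetric equilibrium, $N(x)$ and the rival count are binomial. Repeat the argument with $\lambda(x)=\E N(x)$ and with $q_m,M_m$ in place of $q,M$. Lemma~\ref{lem:poisson} is replaced by the identity $\E\min\{c,N(x)\}=M_m(\lambda(x))$. The final integral becomes $n\int_0^\infty M_m(\Lambda(x))\,dx=\Wsplit$. \qed
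\end{proof}

\begin{proof}[of Theorem~\ref{thm:ppi}(iii)]
Take $G(r)=r$, $g>q(c)^{-2}$ and uniform ties. Let each net value be one with probability $nc/m$ and zero otherwise. A user of net value one draws $z$ uniformly from $[0,c]$ and bids $1-q_m(c)/q_m(z)$ on one route.

This bid wins with probability $q_m(z)$. Thus every one-route bid in $[0,1-q_m(c)]$ earns $q_m(c)>0$, and higher bids earn less. As $m\to\infty$, the rival counts at two proposers converge to independent $\Poi(c)$ variables. Any action with $k\ge2$ is therefore duplicated with probability at least $q(c)^2-o(1)$. Its payoff is at most $1-g\,q(c)^2+o(1)<0$. So the profile is an equilibrium for all large $m$.

We have $W=nM_m(c)\to nc\gamma_c$ and $\OPT\to\E\min\{nc,\Poi(nc)\}=nc\gamma_{nc}$. The last assertion of the theorem follows because $\gamma_{nc}\to1$ as $n\to\infty$. \qed
\end{proof}

\begin{remark}
\label{rem:approx}
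Let $n=1$ and $\delta=0$. Suppose no type overbids and each is within $\epsilon$ of a best response. Utilities are then at least $(\bar u(w)-\epsilon)_+$. Using only the ranks $z<c$ in the summation gives
\[
 W\ge\int_0^\infty M(\min\{c,\Lambda(x)\})\,dx-c\epsilon\ge\gamma_c\,\OPT-c\epsilon .
\]
The assumptions of~\cite{HSV} imply $\OPT=\Omega(c)$. Their limiting guarantee $1-O(\epsilon\log(1/\epsilon))$ thus improves to $1-O(\epsilon)$.
\end{remark}

\section{The additive loss of PPI}
\label{app:loss}

We work under the assumptions of Theorem~\ref{thm:loss} and write $f=f(t^*)$. Note that $\beta<1$, and hence $\rho<1/2$.

\begin{lemma}[Three benchmarks]
\label{lem:three}
We have
\begin{gather*}
 \OPT^*-n\int_0^\infty M(\Lambda(x))\,dx\to\frac{n\beta}{2f},\\
 \OPT^*-\Wsplit\to\frac{\beta(n-\beta)}{2f},\qquad
 \OPT^*-\OPT\to\frac{\beta(1-\beta)}{2f}.
\end{gather*}
Let $\bar F(t_m)=nc/m$. In the integral $\OPT^*-\Wsplit=n\int[\min\{c,\Lambda\}-M_m(\Lambda)]\,dx$, the region $|x-t_m|>B/\sqrt m$ contributes $O(B^{-2})+o(1)$.
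\end{lemma}

\begin{proof}
Both $M(z)$ and $M_m(z)$ have the form $\E\min\{z,\Gamma\}$ with $\E\Gamma=c$. For $M$, the variable $\Gamma$ is Gamma with shape $c$ and variance $c$. For $M_m$, it is $m$ times a $\operatorname{Beta}(c,m-c)$ variable and has variance $c(m-c)/(m+1)$. The deficit $\Delta(z)=\min\{c,z\}-\E\min\{z,\Gamma\}$ equals $\E(z-\Gamma)_+$ for $z\le c$ and $\E(\Gamma-z)_+$ for $z\ge c$. Therefore
\[
 \int_0^\infty\Delta=\tfrac12\Var\Gamma,\qquad
 \int_{|z-c|>r}\Delta\le\frac{\E(\Gamma-c)^4}{2r^2}=O(m^2/r^2).
\]

Outside any fixed neighborhood of $t^*$, we have $|\Lambda(x)-c|=\Omega(m)$. Chernoff bounds give $\Delta(\Lambda(x))\le\Lambda(x)e^{-\Omega(m)}$ there. Since $\E w<\infty$, that region contributes $o(1)$. Near $t^*$, substitute $z=\Lambda(x)$, for which $|dz|=(m/n)f(x)\,dx$. This gives
\[
 n\int_0^\infty\Delta(\Lambda(x))\,dx=\frac{n^2\Var\Gamma}{2mf}+o(1),
\]
and hence the first two limits. The tail estimate follows by taking $r$ of order $B\sqrt m$. The third limit is the second one for a single proposer of capacity $nc$. \qed
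\end{proof}

Theorem~\ref{thm:ppi} and Lemma~\ref{lem:three} give both upper bounds on $\OPT-W$. It remains to bound the wasted slots and to prove the matching lower bound.

In a symmetric profile with uniform ties, an action is included with the same probability by each of its recipients. Call this its \emph{acceptance probability}. The next lemma extends an argument of~\cite[Appendix~B]{MB} to ties.

\begin{lemma}[Duplication]
\label{lem:dup}
For each $\epsilon>0$ there is $d>0$ such that the following holds for large $m$. In a symmetric profile with uniform ties, an action with $k\ge2$ and acceptance probability at least $\epsilon$ has $\Pr(K\ge2)\ge d$.
\end{lemma}

\begin{proof}
Condition on the user's labels at two recipients. The pairs of indicators that a rival outranks the user at these recipients are i.i.d., with means $\alpha_1,\alpha_2$. Each $\alpha_j$ depends only on the label at recipient $j$. So with probability at least $\epsilon^2/4$, both conditional acceptance probabilities are at least $\epsilon/2$. Chebyshev's inequality then gives $\alpha_j\le\bar\alpha:=c/m+C_\epsilon/\sqrt m$.

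Enlarge the indicators with independent coins so that both have mean $\bar\alpha$. Their correlation is at least $-\bar\alpha/(1-\bar\alpha)$, which stays away from $-1$. Along any subsequence on which the correlation converges, the bivariate central limit theorem applies. The probability that both sums are at most $c-1$ tends to a positive Gaussian quadrant probability. Compactness gives $d$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:loss}, completed]
Let $V(x)$ be the expected number of served users with net value above $x$. Along any equilibrium sequence,
\begin{equation}
\label{eq:layer}
 \OPT^*-W=\int_0^\infty\big[\min\{nc,m\bar F(x)\}-V(x)\big]\,dx=O(1),
\end{equation}
and the integrand is nonnegative. For $x<t_m$, it is at least $nc-V(0)$. This is the expected number of empty slots and duplicate copies, which is therefore bounded.

For $x\ge t_m$, the integrand is $m\bar F(x)-V(x)$, the expected number of unserved users above $x$. This number is nonincreasing in $x$, so it is $O(\sqrt m)$ at $t_m+m^{-1/2}$. As the density is locally bounded, it is $O_B(\sqrt m)$ throughout the window $|x-t_m|\le B/\sqrt m$.

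Now assume symmetry and uniform ties, and fix $\epsilon<1/(2n)$. For $x$ in the window, divide the users above $x$ into three groups according to their actions.
\begin{itemize}
\item Users with one route contribute at most $nM_m(\Lambda(x))$ to $V(x)$. Indeed, their number at each proposer is dominated by $\Bin(m,\bar F(x)/n)$.
\item Users with several routes and acceptance probability at least $\epsilon$ number $O_\epsilon(1)$ in expectation, by Lemma~\ref{lem:dup} and the bound on duplicates.
\item The remaining users are served with probability at most $n\epsilon$. They contribute at most $2n\epsilon$ times the expected number of unserved users above $x$.
\end{itemize}
Thus $V(x)\le nM_m(\Lambda(x))+O_\epsilon(1)+\epsilon\,O_B(\sqrt m)$ in the window. Restrict \eqref{eq:layer} to the window, and let $m\to\infty$, then $\epsilon\to0$, then $B\to\infty$. Lemma~\ref{lem:three} gives $\liminf(\OPT^*-W)\ge\beta(n-\beta)/(2f)$. Subtracting the limit of $\OPT^*-\OPT$ finishes the proof. \qed
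\end{proof}

\section{Pay-once: prices and constrained efficiency}
\label{app:once}

Fix a regular equilibrium. At a given list, let $p_i$ be the probability that a proposer includes user $i$. Set $b_i=p_i=0$ for absent users. Given the list, $K_i\sim\Bin(n,p_i)$. For a price $x>0$, let $P(b,x)$ be the largest $p\in[0,1]$ with $bH(p)\ge x$, or zero if there is none. Put
\[
 D(x)=\sum_iP(b_i,x),\qquad Z(x)=\min\{c,D(x)\},\qquad p_i^x=\min\{p_i,P(b_i,x)\}.
\]

\begin{lemma}[Proposer threshold]
\label{lem:kernel}
At every list and for every $x>0$, at least one of the following holds:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $p_i\ge P(b_i,x)$ for all $i$;
\item $p_i\le P(b_i,x)$ for all $i$, and $\sum_ip_i=c$.
\end{enumerate}
In particular, (a) holds if $D(x)<c$. Moreover,
\begin{equation}
\label{eq:pay}
 \sum_ip_i^x=Z(x),\qquad b_iS(p_i)\ge nx\,p_i^x .
\end{equation}
\end{lemma}

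\begin{proof}
Including $i$ earns $b_iH(p_i)$. So $p$ maximizes $\sum_ib_iH(p_i)p_i'$ subject to $0\le p_i'\le1$ and $\sum_ip_i'\le c$. Linear programming duality gives $L\ge0$ such that $b_iH(p_i)\ge L$ when $p_i>0$, and $b_iH(p_i)\le L$ when $p_i<1$. If $L>0$, capacity is full. Since $H$ is strictly decreasing, $L\le x$ gives (a) and $L>x$ gives (b). The identity in \eqref{eq:pay} holds in both cases. Finally, $b_iS(p_i)\ge np_i^x\,b_iH(p_i^x)\ge nx\,p_i^x$. \qed
\end{proof}

Let $\psi(h)=S(P(1,h))$ and $\psi(0)=1$, so that $S(P(b,x))=\psi(x/b)$.

\begin{lemma}[Curvature]
\label{lem:curv}
For each $h\in[1/n,1)$, there is $\kappa\in[0,4]$ such that
\[
 \psi(hy)\one_{\{y<2\}}\ge\psi(h)-\kappa(y-1)-32(y-1)^2\qquad(y\ge0).
\]
\end{lemma}

\begin{proof}
We have $H''\ge0$ and $-H'(p)=\frac1n\sum_{j=1}^{n-1}j(1-p)^{j-1}$. Keeping all terms, or only those with $j\le n/2$, gives
\[
 |H'|\ge\frac{n-1}2(1-p)^{n-2},\qquad |H'|\ge\frac{n^2-1}{8n}(1-p)^{(n-2)/2}.
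\]
On $(1/n,1)$ we have $\psi=S\circ H^{-1}$. Hence $-4\le\psi'=S'/H'\le0$, and
\[
 \psi''=\frac{S''}{H'^2}+\frac{S'H''}{|H'|^3}\ge-\frac{64n^3(n-1)}{(n^2-1)^2}\ge-64 .
\]
Outside that interval, $\psi$ is locally constant. Its derivative is continuous at $1/n$, since $S'(1)=0$, and jumps upward at $1$. Thus $y\mapsto\psi(hy)+32y^2$ is convex. Its tangent at $y=1$ gives the bound for $y<2$, with $\kappa=-h\psi'(h)$. For $y\ge2$, the right side is negative. \qed
\end{proof}

We use the Efron--Stein inequality in the following form~\cite[Theorem~3.1]{BLM}. If $X$ is a square-integrable function of independent variables and $X_i$ does not depend on the $i$th variable, then $\Var X\le\sum_i\E(X-X_i)^2$.

\begin{proof}[of Theorem~\ref{thm:once}]
The upper bound follows by applying Jensen's inequality to $\E[S(p_i)\mid w_i]$. For the lower bound, we may assume $c\ge2$. Fix $t>R/(nc)$.

\emph{A concentrated price.} As a function of the equilibrium bids, define
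\[
 X=\max_{0<x\le2t}\frac{xZ(x)}{t(c-1)} .
\]
By \eqref{eq:pay}, $nxZ(x)\le\sum_ib_iS(p_i)$ for all $x$, so $\E X\le c/(c-1)$. Let $X_i$ and $Z_i$ be computed without user $i$. Each difference $Z(x)-Z_i(x)$ lies in $[0,1]$. By concavity it is at most $P(b_i,x)Z(x)/D(x)$ when $D(x)>0$, so the differences sum to at most $c$. At the maximizing $x$,
\[
 0\le X-X_i\le\frac{2(Z(x)-Z_i(x))}{c-1}.
\]
Efron--Stein gives $\Var X\le4c/(c-1)^2$. Add a nonnegative constant to $X$ to obtain a variable $Y$ of mean exactly $c/(c-1)$.

\emph{A deviation.} If $Y<2$, then $D(x)<c-1$ for all $x\in(tY,2t]$. Changing one bid keeps $D(x)<c$. By Lemma~\ref{lem:kernel}, a user who switches to a bid of at least $t/h$ is then served with probability at least $\psi(hY)$. Take $h=H(p)$ with $0<p\le1$, and apply Lemma~\ref{lem:curv}. Any bid of at least $t/H(p)$ has interim success probability at least $S(p)-\epsilon$, where
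\[
 \epsilon=\frac4{c-1}+\frac{32(4c+1)}{(c-1)^2}=O(1/c).
\]
We prove the lower bound with factor $1-6\epsilon$, so we may assume $\epsilon<1/6$.

Write $s=S(p)$ and
\[
 r(s)=\frac1{H(p)}=\int_0^1(1-us)^{1/n-1}\,du .
\]
Then $r\ge1$, $r'(s)\le1/(1-s)$ and $sr(s)=np$. If $s\ge1/2$, the bid $t\,r(s)$ succeeds with probability at least $(1-2\epsilon)s$. If $s<1/2$, the bid $t\,r(s+\epsilon)$ succeeds with probability at least $s$, and it is at most $(1+4\epsilon)t\,r(s)$. Rounding up to the grid, we obtain for all $p\in[0,1]$
\[
 U_i(w)+\delta\ge(1-2\epsilon)\,wS(p)-(1+4\epsilon)\,ntp .
\]
Sum this over any feasible allocation in the definition of $\OPT_\ind$, and let $t\downarrow R/(nc)$. The result is $(1+4\epsilon)(W+m\delta)\ge(1-2\epsilon)\OPT_\ind$, as required.

\emph{Comparison with $\OPT$.} Let $y_i(w)$ be the probability that user $i$ of net value $w$ is served in the optimum. Then $p_i=y_i/n$ is feasible, and concavity gives $S(y_i/n)\ge y_iS(1/n)$. For $nc$ users of net value one, Jensen's inequality gives equality.

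\emph{The order $1/c$.} Let $m=2nc$, with net values zero or one with equal probability. Regular equilibria exist by Proposition~\ref{prop:exist}, and $\OPT_\ind=ncS(1/n)$. Given $N$ users of net value one, welfare is at most $N\,S(\min\{1,c/N\})$. This function of $N$ is concave and equals $\OPT_\ind$ at $N=\E N=nc$. For fixed $n$, its second derivative near $nc$ is $-\Theta(1/c)$. Since $|N-nc|$ is of order $\sqrt c$ with probability bounded below, $\OPT_\ind-W=\Omega(1)$. \qed
\end{proof}

\section{The endpoint limits}
\label{app:limits}

We prove both parts of Theorem~\ref{thm:limits} together. For $y\in[0,n]$, put $\sigma(y)=\min\{1,y\}$ under PPI and $\sigma(y)=S(y/n)$ under pay-once. Define
\[
 u(w,t)=\max_{0\le y\le n}\,[w\sigma(y)-ty].
\]
Let $s$ and $y$ be the success probability and the expected number of copies of the sampled user, given that user's identity and value. Then $s\le\sigma(y)$ and $\E y\le nc/m$. Under PPI, let $D(x)$ denote the count $N(x)$ of Appendix~\ref{app:ppi}. Under either rule, $D(x)$ is a sum of independent variables in $[0,1]$.

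\paragraph{A common price.}
Let $t_m=\inf\{x>0:\E D(x)\le c-c^{2/3}\}$, which is finite. For $x>t_m$, Chebyshev's inequality gives
\[
 \Pr(D(x)\ge c-1)\le\epsilon_m:=c/(c^{2/3}-1)^2\to0 .
\]
Under PPI, consider a one-route bid just above $x$. Under pay-once, consider the bid $x/H(p)$ and use Lemma~\ref{lem:kernel}. Letting $x\downarrow t_m$ gives $U\ge(1-\epsilon_m)u(w,t_m)-\delta$.

Put $x_m=(1-1/m)t_m$, and suppose first that $t_m>0$. Under PPI, count the user's included copies if the bid exceeds $x_m$, and count zero otherwise. Under pay-once, count $np_i^{x_m}$. Let $\tilde y$ be the expected count given identity and value. Then $\tilde y\le y$, and the user's expected payment is at least $x_m\tilde y$. For pay-once, this is \eqref{eq:pay}. Also,
\[
 \E\tilde y=\frac nm\E\min\{c,D(x_m)\}\ge\frac nm\big(c-c^{2/3}-\sqrt m\big)\to\beta .
\]
If $t_m=0$, set $\tilde y=y$. In both cases $\E(y-\tilde y)\to0$, and
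\begin{equation}
\label{eq:sandwich}
 (1-\epsilon_m)u(w,t_m)-\delta\le U\le ws-x_m\tilde y\le w\sigma(y)-x_m\tilde y .
\end{equation}

\paragraph{Identification.}
Pass to a subsequence with $t_m\to\tau\in[0,\infty]$. If $\tau=\infty$, then $U\ge0$ forces $\tilde y\to0$ in probability, contrary to $\E\tilde y\to\beta$. So $\tau$ is finite. By \eqref{eq:sandwich}, in probability,
\[
 U\to u(w,\tau),\qquad w\sigma(y)-\tau y\to u(w,\tau),\qquad w(\sigma(y)-s)\to0 .
\]
Thus $y$ approaches the set of maximizers defining $u(w,\tau)$.

If $\tau=0$, then $\sigma(y)\to1$ on $\{w>0\}$. This gives $\beta\ge\bar F(0)$ under PPI and $\beta\ge n\bar F(0)$ under pay-once, and both are excluded. Hence $\tau>0$ and $\E y\to\beta$. Under PPI, the maximizer is $\one_{\{w>\tau\}}$ for $w\ne\tau$, and the maximizers form $[0,1]$ at $w=\tau$. So $\Pr(w>\tau)\le\beta\le\Pr(w\ge\tau)$, which forces $\tau=t^*$. Under pay-once, the unique maximizer is $np_\tau(w)$, so $\E p_\tau(w)=\rho$. This expectation is continuous in $\tau$, runs from $\bar F(0)$ to zero, and decreases strictly while positive. Again $\tau=t^*$. The subsequence was arbitrary, so $t_m\to t^*$.

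\paragraph{Copies and winning bids.}
Under PPI, both $s$ and $y$ tend to $\one_{\{w>t^*\}}$, and therefore so does $K$. Under pay-once, the conditional means of $p$ and $S(p)$ tend to $p^*$ and $S(p^*)$. Strict concavity of $S$ gives $p\to p^*$ in probability.

These limits persist after conditioning on the user's action, and almost every used action earns $U$. On $\{w>t^*\}$, the payoff identity under PPI now gives $b\to t^*$. Under pay-once, it gives $b\to w-u(w,t^*)/S(p^*)=t^*/H(p^*)$.

\paragraph{Losing bids.}
Consider symmetric regular equilibria. Overbids have probability zero. Otherwise all users would overbid together with positive probability, and some would be included at a loss. It therefore suffices to show, for fixed $0<x<t^*$ and $d>0$, that
\[
 \theta_m:=\Pr(b\le x,\ x+2d\le w\le t^*)\to0 .
\]
Let $T=(c-D(x))_+$. By Lemma~\ref{lem:kernel}, the probabilities $p_i$ of users bidding at most $x$ sum to at most $T$. A user who switches to $x+d$, rounded up, obtains $p_i\ge P(x+d,x)>0$ in case (a) and $p_i\ge T$ in case (b). Comparing utilities, for large $m$,
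\[
 m\theta_m\cdot\tfrac d2\,P(x+d,x)\,\E\min\{1,T\}\le nt^*\,\E T .
\]
If $\theta_m>0$, then all users bid at most $x$ with positive probability, so $\E\min\{1,T\}>0$. It remains to show that $\E T=o(m)\,\E\min\{1,T\}$.

Fix $\eta\in(0,1)$. For large $m$, split the users into $J=\lceil4/\eta\rceil$ blocks of size at most $\eta m-1$. Since $x<t_m$ eventually, $\E D(x)\ge c-o(m)$. If $T\ge\eta m$, then some block contributes at least $\eta m/(2J)$ less than its mean to $D(x)$, while the other blocks contribute at most $c-\eta m$ in total. For a given block, these two events are independent. The first has probability $o(1)$, and the second implies $T\ge1$. Hence $\Pr(T\ge\eta m)\le o(1)\Pr(T\ge1)$, and
\[
 \E T\le\eta m\,\E\min\{1,T\}+m\Pr(T\ge\eta m)\le(\eta+o(1))\,m\,\E\min\{1,T\}.
\]
Letting $\eta\to0$ completes the proof of Theorem~\ref{thm:limits}. \qed

\section{Finite equilibrium existence}
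\label{app:exist}

The first proof uses distributional strategies~\cite{MW}. Its treatment of small bids follows the existence proof for bounded values in~\cite[Appendix~D]{MB}.

\begin{proof}[of Proposition~\ref{prop:exist}]
\emph{Proposers.} Under PPI, taking the highest bids is optimal for any belief. Under pay-once, reject zero bids and let $p$ maximize
\[
 \sum_ib_i\int_0^{p_i}H(u)\,du\qquad\text{subject to }0\le p_i\le1,\quad\sum_ip_i\le c .
\]
The feasible polytope has integral vertices, so a lottery over feasible sets implements $p$. The first-order conditions make this lottery a best response to itself. The objective is strictly concave in the coordinates with positive bids. Hence $p_i$ is continuous in the bid vector wherever $b_i>0$. Adding the optimality inequalities at two values of $b_i$ shows that $p_i$ is nondecreasing in $b_i$. Since $1/n\le H\le1$, a bid above $n$ times every other bid has $p_i=1$.

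\emph{Grids.} Restrict users to $b\le w$, and under pay-once to $k\in\{0,n\}$. Every excluded action is weakly dominated by an allowed one. Treat $w=0$ as an isolated type that abstains. A strategy is a joint law of value and action with the prescribed value marginal. Because $b\le w$, these laws form a convex, weakly compact set.

Dividing payoffs by $1+w$ preserves best responses and makes payoffs bounded and continuous. The Kakutani--Fan--Glicksberg theorem gives an equilibrium. For i.i.d.\ values, apply it to the best response against a common strategy.

\emph{Real bids.} Under pay-once, identify abstention with the rejected bid zero. The same argument gives a symmetric equilibrium $\nu_\epsilon$ when bids are restricted to $\{0\}\cup[\epsilon,w]$. Let $\nu$ be a weak limit along a sequence $\epsilon\downarrow0$.

Suppose $\nu(w>w_0,\,b=0)>\theta>0$ for some $w_0>0$. Fix $0<\tau<w_0/(n+1)$. For small $\epsilon$, the set $E=\{w>w_0,\ b<\tau\}$ has $\nu_\epsilon(E)\ge\theta$. Let one user raise all bids in $E$ to $(n+1)\tau$. This never lowers success. When all users are in $E$, it raises average success from at most $S(c/m)$ to one. The gain is at least
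\[
 w_0\theta^m[1-S(c/m)]-(n+1)\tau,
\]
which is positive for small $\tau$. This contradiction shows that positive types bid positive amounts under $\nu$.

Normalized payoffs are therefore continuous at almost every profile drawn from $\nu$, so equilibrium payoffs converge. Approximate any deviation by replacing its bids below $\epsilon$ with zero. The success probability of each fixed positive bid converges. By bounded convergence, the deviation is unprofitable against $\nu$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:pool}]
On the equilibrium list, each proposer includes $c$ of the unit bids uniformly at random. All bids earn the same amount, so this is optimal.

Call a list \emph{exceptional} if it arises from the equilibrium list by changing or adding one sender's bid, and the new bid $b$ is below $n$. At such a list, reject that sender and include $c$ of the remaining unit bids uniformly. Believe that the sender chose all routes and that every other sender reached only this proposer. At all other off-path lists, believe that every sender chose one route, and fill capacity with the highest bids, including zero bids. The latter policy is optimal under its belief, and it applies to every list with a single entry.

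At an exceptional list, the proposer thus believes that the other proposers see the bid $b$ alone and include it. That bid would earn $b/n<1$, while each unit bid earns one. So the policy is optimal there too.

A user in $I$ earns $(w-1)S(c/|I|)\ge0$, and cannot gain by sending the same bid on fewer routes. Any other bid below $n$ is rejected by every recipient, as is any bid below $n$ from a user outside $I$. A bid of at least $n$ earns at most zero, because $w\le n$. \qed
\end{proof}

\end{document}
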